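# Card-Based Protocols for Arbitrary Boolean Functions with the Minimum Number of Cards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secure computation with a two-colored deck of cards is studied, with each of $n$ input bits encoded by two cards. At least $2n$ cards are then needed, and the best known general protocol with a bounded running time uses $2n+6$. It is shown that $2n+2$ cards suffice for every Boolean function. It is then shown that, for all sufficiently large $n$, every Boolean function can be computed with the $2n$ input cards alone. This answers a question of Shikata, Toyoda, Miyahara and Mizuki for all but finitely many $n$. The protocols are perfectly secure, leave their output face down, and use only random bisection cuts. The construction has two parts. A shuffle that confuses only inputs with the same function value releases the first spare cards. A logarithmic number of spare cards is then shown to be enough for computing any function of a pile whose number of cards of each color is known.

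## I. Introduction

Card-based protocols let a group of players evaluate a function of their private bits by shuffling and turning playing cards in public [1], [2]. Each bit is encoded by the order of two face-down cards, so $n$ inputs occupy $2n$ cards. Any further cards are called *helping cards*. With enough helping cards, a circuit can be evaluated one gate at a time [3]. Without them, every card on the table carries part of an input, and there is no room to copy even one bit. The gate-by-gate method then cannot get started.

Protocols without helping cards have therefore been designed one function at a time. They are known for XOR [3], for the AND of two bits [4] and of any number of bits [5], for equality [6], and for the majority of three bits [7]. Symmetric functions of at least eight variables were treated in [8], and the smaller symmetric cases are surveyed in [9].

Less is known for general functions. Nishida, Hayashi, Mizuki and Sone [10] showed that $2n+6$ cards always suffice. Koch, Walzer and Härtel [11] gave a Las Vegas protocol with $2n$ cards. It uses general shuffles, its running time is unbounded, and after a failed attempt the players must enter their inputs again. Whether every Boolean function has a protocol without helping cards is stated as an open problem by Shikata, Toyoda, Miyahara and Mizuki [8]. We study this problem for protocols that read the inputs once and stop within a fixed number of steps.

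Can room for a computation be found among the input cards themselves? Some information must be given up, since no card can be turned securely until two different inputs have been confused. Our starting observation is that very little needs to be given up. One bit can be recorded in the way the other cards are paired, and this record is ambiguous for only a few inputs. A pigeonhole argument places the ambiguities where the function does not notice them. It remains to compute with cards whose pairing is no longer known.

We first show that $2n+2$ cards suffice for every function and every $n$ (Theorem 1). We next show that $O(\log L)$ spare cards suffice to compute any function of $L$ cards, half of which are known to be of each color (Theorem 2). Combining this with the observation above, we obtain our main result: *there is a constant $n_0$ such that every Boolean function of $n\ge n_0$ variables has a protocol with exactly $2n$ cards* (Theorem 3). The value of $n_0$ given by our proof is enormous, and we do not settle the problem below it.

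Our work is closest to [8]. There, two bits are added with four cards, and one card is released. The order of the two bits is lost, which is harmless for a symmetric function. We use the same two shuffles, but attach to the first a permutation of almost all the other cards, which records the order. We also use the conditional swap of Mizuki and Sone [3], and we follow [11] in tracking the law of the cards given the public information. The treatment of cards as computer memory is related to [15].

### A. Notation

We write $0$ for ♣ and $1$ for ♥, and $\bar b=1-b$. A row of cards is a binary *word*. A word is *balanced* if half of its letters are $1$. The *commitment* to a bit $b$ is $[b]=(b,\bar b)$, and $[x]=[x_1]\cdots[x_n]$. For a permutation $\pi$ of the positions, $\pi s$ is the word obtained from $s$ by moving the card in position $i$ to position $\pi(i)$. An *involution* is a permutation with $\pi^2=\mathrm{id}$. Logarithms have base two.

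### B. Organization

Section II describes the model. Section III collects procedures that need only a few spare cards and proves the bound $2n+2$. Section IV contains the main results. Section V explains why inputs must be confused and treats several output bits, and Section VI concludes. The longer proofs are in the appendices.

## II. The Basic Model

### A. The Deck and the Actions

Let $f:\{0,1\}^n\to\{0,1\}$. On input $x$, the initial word is $[x]$, followed by any helping cards, which we take to be copies of $[0]$. All cards lie face down. Three actions are available.

1. *Rearrangement:* a publicly chosen permutation is applied.
2. *Cut with an involution $\sigma$:* with probability $1/2$ the permutation $\sigma$ is applied, and otherwise nothing is done. The choice is hidden and independent of everything before it.
3. *Turn:* the card in a publicly chosen position is shown and put face down again.

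A *protocol* is a finite tree of actions that branches on the color shown at each turn.

### B. The Data Available to the Players

The public information is the *trace*, the list of colors shown so far. A protocol is *secure* if the law of its trace does not depend on $x$.

**Definition 1.** A protocol *computes* $f$ if it is secure and each leaf designates two positions which, for every input $x$, hold $[f(x)]$ whenever that leaf is reached.

**Remark 1.** In the terminology of [2], [11], these are finite-runtime protocols in committed format. An involution exchanges two piles of equal size, so a cut is a random bisection cut [3]. In particular, it is a uniform closed shuffle. If the answer is to be announced, one turns the output, which reveals $f(x)$ and nothing else.

### C. Conditional Laws of the Cards

We ignore nodes that are reached with probability zero. For a node $v$ of a secure protocol, let $P_v(\cdot\mid x)$ be the law of the word, given the input $x$ and the trace leading to $v$. Let $\Sigma_v(x)$ be its support. We call $v$ *faithful* if

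$$\Sigma_v(x)\cap\Sigma_v(x')=\emptyset\qquad\text{whenever } f(x)\ne f(x').$$

At a faithful node, $f(x)$ is a function of the hidden word.

**Definition 2.** A tree of actions is an *oblivious procedure* on a set $\Sigma$ of words, with *effect* $\varphi$, if the following holds. Started from any $s\in\Sigma$, it always ends with the word $\varphi(s)$, and the law of its trace is the same for all $s\in\Sigma$.

Oblivious procedures can be composed. The next lemma gives the two ways in which we extend a protocol.

**Lemma 1.** *Let $v$ be a leaf of a secure protocol.*

1. *Suppose that a turn at $v$ shows $1$ with a probability that does not depend on $x$. Appending this turn keeps the protocol secure. If $v$ is faithful, so are its children.*
2. *Suppose that every $\Sigma_v(x)$ lies in $\Sigma$. Appending an oblivious procedure on $\Sigma$ with effect $\varphi$ keeps the protocol secure, and at each new leaf the law of the word is the image of $P_v(\cdot\mid x)$ under $\varphi$. If $v$ is faithful and $\varphi$ is injective, the new leaves are faithful.*

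*Proof.* In both cases, the probability of a new leaf is the probability of $v$ times a factor that does not depend on $x$. A turn can only remove words from $\Sigma_v(x)$. The trace of an oblivious procedure is independent of its starting word, so conditioning on it does not change the law of that word. ∎

## III. Procedures with a Few Free Pairs

A *register* is a pair of positions that holds a commitment in every word under consideration. A *free pair* is a register that always holds $[0]$. Exchanging the two cards of a register is called *flipping* it.

### A. Conditional Permutations

The following procedure underlies the protocols of [3].

**Lemma 2.** *Let a register hold $[b]$, and let $\pi$ be an involution that fixes its two positions. There is an oblivious procedure that applies $\pi^b$ and leaves the register free.*

*Proof.* Let $\sigma$ be the product of $\pi$ and the flip of the register. Cut with $\sigma$, and turn the first card of the register. If it shows $1$, apply $\sigma$. If $r$ is the hidden bit of the cut, the card shows $b\oplus r$, which is a fresh uniform bit. Altogether $\sigma^{r}\sigma^{b\oplus r}=\sigma^b$ has been applied. ∎

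We call this *consuming* the register with $\pi$. For $\pi=\mathrm{id}$, we call it *erasing* the register. The first part of the next lemma is also known; see, for example, [13].

**Lemma 3.** *Given one free pair, the following can be done obliviously, with the pair free again at the end.*

1. *Apply $\pi^b$ and keep $[b]$, where $[b]$ is held in a register and $\pi$ is an involution fixing this register and the free pair.*
2. *Apply a NOT, controlled-NOT or Toffoli gate to registers.*

**Lemma 4.** *Let $g$ be a Boolean function of the contents $R=(R_1,\dots,R_m)$ of some registers. Given four further free pairs, the following can be done obliviously, with these pairs free again at the end.*

1. *Apply $\pi^{g(R)}$, where $\pi$ is an involution fixing the $m$ registers and the four pairs.*
2. *Replace the content of one of the $m$ registers by $g(R)$.*

*Proof of Lemmas 3 and 4.* See Appendix A. ∎

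### B. Packing Commitments

One free pair can be used to produce another without any loss of information.

**Lemma 5.** *Given four registers and one free pair, there is an oblivious procedure on these ten cards that has an injective effect and ends with two free pairs.*

*Proof.* See Appendix B. ∎

The six cards that store the four bits are in general no longer commitments. They will be read by the method of Section IV-A.

### C. Protocols with Two Helping Cards

**Theorem 1.** *For every $n$, every Boolean function of $n$ variables is computed by a protocol with $2n+2$ cards.*

*Proof.* See Appendix C. ∎

**Remark 2.** For $n=2$ this is optimal, because a finite-runtime committed-format protocol for AND with closed shuffles needs six cards [12].

## IV. Main Results

We now dispense with helping cards. Our protocol will disturb the pairing of the input cards, so we begin with a method of computing that does not depend on the pairing.

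### A. Computing on a Balanced Block

A *balanced block* is a set of positions that holds a balanced word in every word under consideration. A given card of the block cannot simply be turned. A uniformly random card can be, because its color is a fair coin.

**Lemma 6.** *Consider a balanced block of $L\le 2^\ell$ cards, where $\ell\ge2$, and a position $i$ in it. Given $\ell+12$ free pairs outside the block, there is an oblivious procedure whose only effect is to change one free pair into a commitment to the color of card $i$.*

*Proof.* See Appendix D. ∎

The procedure first turns many random cards. With a probability that does not depend on the block, a hidden register thereby comes to hold the desired color. One more turn covers the remaining cases. If the color has not been found, card $i$ itself is shown. On an event of equal probability on which it has been found, the opposite color is shown. The two contributions cancel exactly, so this turn reveals nothing.

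**Theorem 2.** *Consider a balanced block of $L\le2^\ell$ cards, where $\ell\ge2$, holding the word $s$. Given $\ell+14$ free pairs outside the block, each of the following is the only effect of some oblivious procedure.*

1. *Changing one free pair into $[F(s)]$, where $F$ is any given Boolean function.*
2. *Replacing $s$ by $\theta(s)$, where $\theta$ is any given permutation of the set of balanced words of length $L$.*

*Proof.* See Appendix E. ∎

### B. Recording a Bit in the Pairing of the Cards

Take $m$ commitments, indexed by $i\in\mathbb Z_m$, and denote the two positions of the $i$th by $(i,0)$ and $(i,1)$. Their *reflection* is the involution

$$\pi(i,0)=(-i,0),\qquad \pi(i,1)=(1-i,1).$$

**Lemma 7.** *Let $y\in\{0,1\}^{\mathbb Z_m}$. The word $\pi[y]$ is a row of commitments if and only if $y$ is constant, and in that case $\pi[y]=[y]$.*

*Proof.* In $\pi[y]$, the positions $(i,0)$ and $(i,1)$ hold $y_{-i}$ and $\bar y_{1-i}$. These form a commitment for every $i$ if and only if $y_{-i}=y_{1-i}$ for every $i$. ∎

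Thus the cards themselves determine whether they have been reflected, except for two values of $y$. We will reflect three sets of commitments, of very different sizes. Put $\lambda(m)=\lceil\log 2m\rceil+14$, which is the number of free pairs that Theorem 2 needs for $2m$ cards. Define

$$q_2=\lambda(n),\quad m_2=4q_2,\quad q_1=\lambda(m_2),\quad m_1=4q_1,\quad q_0=\lambda(m_1),\quad k=4q_0+2 .$$

**Assumption 1.** The number of variables satisfies $n-k-m_1-m_2>2^{2^{k+3}}$.

**Lemma 8.** *Assumption 1 holds for all $n\ge 2^{2^{128}}$.*

*Proof.* See Appendix F. ∎

Partition the variables into sets $U,B_1,B_2,B$, with $|U|=k$, $|B_1|=m_1$ and $|B_2|=m_2$. For distinct $c,d\in B$, put $B_3=B\setminus\{c,d\}$. Call an input *flat* if it is constant on each of $B_1$, $B_2$ and $B_3$. Let $x^{cd}$ be $x$ with $x_c$ and $x_d$ exchanged.

**Lemma 9.** *Under Assumption 1, $c$ and $d$ can be chosen so that $f(x)=f(x^{cd})$ for every flat $x$.*

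*Proof.* For each $c\in B$, define a Boolean function $T_c(u,e_1,e_2,e)$ of $k+3$ bits. Its value is $f(x)$, where $x$ equals $u$ on $U$, $e_1$ on $B_1$, $e_2$ on $B_2$, $e$ on $B\setminus\{c\}$, and $\bar e$ at $c$. There are $2^{2^{k+3}}<|B|$ Boolean functions of $k+3$ bits, so $T_c=T_d$ for some $c\ne d$.

Let $x$ be flat. If $x_c=x_d$, there is nothing to prove. Otherwise exactly one of $x_c,x_d$ differs from the value of $x$ on $B_3$. Then $f(x)$ and $f(x^{cd})$ are, in some order, the values of $T_c$ and $T_d$ at the same argument. ∎

### C. The Protocol without Helping Cards

Fix $c,d$ as in Lemma 9. Place $[x_c]$ in positions $1,2$ and $[x_d]$ in positions $3,4$. Let $\pi_j$ be the reflection of the commitments in $B_j$, for $j=1,2,3$.

**Algorithm 1:**

1. Cut with $\sigma=(1\,3)(2\,4)\,\pi_1\pi_2\pi_3$.
2. Cut with $(2\,3)$ and turn card $2$. Let $\gamma$ be its color.
3. Take two registers $y,z$ from $U$. Let $A$ consist of position $2$ and the two positions of $y$, and let $A'=\{1,3,4\}$. Consume $z$ with an involution that exchanges $A$ and $A'$.
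4. Divide the other $4q_0$ registers of $U$ into groups of four, and apply Lemma 5 to each group.
5. By Theorem 2, rewrite the cards of $B_1$ injectively so that they end in $q_1$ free pairs.
6. In the same way, rewrite the cards of $B_2$ so that they end in $q_2$ free pairs.
7. Regard all cards outside these last $q_2$ pairs as one balanced block. By Theorem 2, compute $[f(x)]$ from it.

**Theorem 3.** *Under Assumption 1, Algorithm 1 can be carried out and computes $f$. Consequently, for every $n\ge2^{2^{128}}$, every Boolean function of $n$ variables is computed by a protocol with exactly $2n$ cards.*

*Proof.* Step 1 confuses only the pairs of inputs covered by Lemma 9, and Steps 2–6 confuse no others. Each of Steps 3–6 releases the free pairs needed by the next step. See Appendix G for the details. ∎

### D. An Example Illustrating Algorithm 1

We illustrate the first two steps with a single reflected set of three variables, $y=(y_0,y_1,y_2)$. Here

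$$[y]=(y_0,\bar y_0,\;y_1,\bar y_1,\;y_2,\bar y_2),\qquad \pi[y]=(y_0,\bar y_1,\;y_2,\bar y_0,\;y_1,\bar y_2).$$

For every input, card $2$ shows $0$ with probability $1/2$. In that branch, the cards are as follows.

| $(x_c,x_d)$ | Cards $1$–$4$ | The six other cards |
|---|---|---|
| $(0,0)$ | $0011$ | $[y]$ or $\pi[y]$ |
| $(1,1)$ | $1010$ | $[y]$ or $\pi[y]$ |
| $(1,0)$ | $1001$ | $[y]$ |
| $(0,1)$ | $1001$ | $\pi[y]$ |

The first four cards encode only $x_c+x_d$, as in [8]. The last two rows are nevertheless distinguished by the other cards, unless $y$ is $000$ or $111$. For instance, $x_cy_0\bar y_1\oplus x_dy_1\bar y_2$ is not symmetric in $x_c$ and $x_d$, but it is still determined by the word.

## V. Discussion

### A. Importance of Confusing Inputs

The first step of Algorithm 1 loses information about the input. This cannot be avoided, even when a shuffle may be a random permutation with an arbitrary public law.

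**Proposition 1.** *Consider a secure protocol with $2n$ cards and arbitrary shuffles. If it turns a card, then just before its first turn there are inputs $x\ne x'$ with $\Sigma_v(x)\cap\Sigma_v(x')\neq\emptyset$. In particular, for $n\ge2$, no such protocol outputs commitments to all the bits of $(x_1\oplus x_2,x_2,\dots,x_n)$.*

*Proof.* See Appendix H. ∎

By Lemma 3, two helping cards suffice for this map. So Theorem 3 cannot be obtained from a general simulation of two helping cards that preserves the input. Some property of the function must be used, and ours is that it takes few values.

### B. The Case of Several Output Bits

Theorem 3 extends to functions with values in $\{0,1\}^r$, for fixed $r$ and all $n$ large enough in terms of $r$. Take $q_2=\lambda(n)+r-1$, and apply Theorem 2 once for each output bit in Step 7. Lemma 9 now requires $|B|>2^{r2^{k+3}}$. This holds for large $n$, since $m_1=O(\log\log n)$ and $2^k=O(m_1^4)$, so that the right-hand side is $n^{o(1)}$.

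## VI. Concluding Remarks

We studied the number of cards needed to compute an arbitrary Boolean function securely in finite time. In the worst case, this number is at most $2n+2$ for every $n$ and equals $2n$ for all sufficiently large $n$. Random bisection cuts are the only shuffles required.

Some threshold is necessary in committed format, because the AND of two bits has no finite-runtime protocol of this kind with four cards, whatever shuffles are allowed [11]. Our threshold comes from the pigeonhole argument in Lemma 9, and we have not tried to optimize it. The least threshold remains unknown, as do the small symmetric cases listed in [9].

We have counted cards only. The procedure of Lemma 6 uses more than exponentially many cuts, so Theorem 3 determines the minimum number of cards but does not give a practical protocol. It would be of interest to know how short a protocol without helping cards can be when the function has a small circuit.

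## Appendix A: Proof of Lemmas 3 and 4

*Lemma 3.* Consume $[b]$ with the product of $\pi$ and the flip of the free pair. The former free pair now holds $[b]$, and the former register is free. Exchange the two by a rearrangement. This proves the first part.

A NOT gate is a flip. The first part gives a controlled-NOT gate and a controlled exchange of two registers. Given registers $a,b,c$, add $c$ to $b$ modulo two, exchange $b$ and $c$ if $a=1$, and add $c$ to $b$ again. This maps $(a,b,c)$ to $(a,b,c\oplus ab)$, which is the Toffoli gate.

*Lemma 4.* We prove the first part with three free pairs. For each $z\in g^{-1}(1)$ in turn, compute the indicator of $R=z$ as follows.

One pair holds a running conjunction, initially $1$. For $j=1,\dots,m$, a Toffoli gate writes into a second pair the conjunction of this bit with the indicator of $R_j=z_j$. If $z_j=0$, the register $R_j$ is flipped before and after the gate. The third pair serves for Lemma 3. Then erase the old conjunction and exchange the roles of the first two pairs.

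Finally, consume the indicator with $\pi$. At most one $z$ equals $R$, so the total effect is $\pi^{g(R)}$.

For the second part, use the first part to flip the fourth pair if $g(R)=1$. Erase the register to be replaced, and exchange it with the fourth pair. ∎

## Appendix B: Proof of Lemma 5

Let the registers hold $a,b,y,z$. Arrange the cards of $a,y,z$ in positions $1,\dots,6$ as $(a,\bar a,y,z,\bar y,\bar z)$. By Lemma 3, apply $(5\,6)^a$. Then consume $b$ with $(1\,3)(2\,4)(5\,6)$. There are now two free pairs, and the six cards form the following word $w$.

| | $b=0$ | $b=1$ |
|---|---|---|
| $a=0$ | $(0,1,y,z,\bar y,\bar z)$ | $(y,z,0,1,\bar z,\bar y)$ |
| $a=1$ | $(1,0,y,z,\bar z,\bar y)$ | $(y,z,1,0,\bar y,\bar z)$ |

It suffices to recover $b$ from $w$, since $a,y,z$ can then be read from the table. If $y=z$, then $w_3=w_4$ and $w_1\ne w_2$ in the first column, while $w_1=w_2$ and $w_3\ne w_4$ in the second. If $y\ne z$, then $w_1\ne w_2$ and $w_3\ne w_4$ in all four entries, and $w_1\oplus w_3\oplus w_5=\bar b$. Hence $w$ determines $b$. ∎

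## Appendix C: Proof of Theorem 1

The cases of $n=1$ and of constant $f$ are immediate, so assume that neither holds. We use the following result of Shende, Prasad, Markov and Hayes [14]: *every even permutation of $\{0,1\}^n$ is a composition of NOT, controlled-NOT and Toffoli gates on $n$ bits.* By Lemma 3, the helping pair therefore lets us apply any even permutation to the contents of $n$ registers.

We need one further operation. Consume the first register with the involution that exchanges the second register and the free pair. After a rearrangement there is again one free pair, and the contents of the registers have been mapped by

$$\mu(y)=(y_1y_2,\ \bar y_1y_2,\ y_3,\dots,y_n).$$

The map $\mu$ has $3\cdot2^{n-2}$ nonempty fibers. Of these, $2^{n-2}$ have two elements and the others have one.

Suppose that the registers hold $\Phi(x)$, and that $f=g\circ\Phi$ for a function $g$ on $S=\Phi(\{0,1\}^n)$. Initially $\Phi$ is the identity. If $|S|\ge3$, put

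$$j=\max\{1,\ |S|-3\cdot2^{n-2}\}\le2^{n-2}.$$

The set $S$ contains at least $\max\{1,|S|/2-1\}$ disjoint pairs on each of which $g$ is constant. This number is at least $j$, because $|S|/2\le2^{n-1}\le3\cdot2^{n-2}-1$.

Choose a permutation $\rho$ of $\{0,1\}^n$ that sends $j$ such pairs onto $j$ two-element fibers, and sends the other $|S|-2j$ points of $S$ into distinct other fibers. There are enough fibers, since $|S|-j\le3\cdot2^{n-2}$. If $\rho$ is odd, compose it with the transposition of one of the $j$ fibers. Apply $\rho$ and then $\mu$. The function $f$ still factors through the contents of the registers, and $|S|$ has decreased.

Repeat until $|S|=2$. The two remaining points have different values of $g$, and they differ in some coordinate. That register, flipped if necessary, holds $[f(x)]$. Every step is oblivious, so the protocol is secure. ∎

## Appendix D: Proof of Lemma 6

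Put $h=2^{\ell-1}$ and $p=h^{-h}$. Then $p$ is a power of $1/2$ and $p\le1/4$. Number the positions of the block $0,\dots,L-1$. Extend its word $s$ by the letters $0,1,0,1,\dots$ to a balanced word $t$ of length $2h$. The added letters do not correspond to cards.

The $\ell+12$ free pairs are used as follows:

- $\ell$ registers hold an index $J\in\{0,\dots,2h-1\}$;
- seven registers hold bits $G_0,G_1,K_1,K_2,V,E,R$;
- one pair is the *outlet*;
- four pairs are reserved for Lemma 4.

All updates of registers and all conditional permutations below use Lemma 4. The colors shown within these subroutines are fresh uniform bits, and the resulting words do not depend on them. We may therefore leave them out of the analysis. To *randomize* a register is to cut with its flip, which makes its content uniform and independent of the past.

*Samples.* For $j<L$, let $\tau_j$ exchange card $j$ with the first card of the outlet. For $j\ge L$, let $\tau_j$ be the flip of the outlet if $t_j=1$, and the identity otherwise. In each case, $\tau_j$ puts the color $t_j$ in the first position of the outlet. We can apply $\tau_J$ by applying, for each $j$, the involution $\tau_j$ conditionally on $J=j$.

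A *sample* consists of randomizing $J$, applying $\tau_J$, turning the first card of the outlet, and applying $\tau_J$ again. It restores the block and the outlet. Since $t$ is balanced, the colors of successive samples are independent and uniform, whatever $s$ is. Given these colors, the indices are independent, and each is uniform on the $h$ positions of $t$ that have the color shown.

*Trials.* Let $z$ be a balanced word of length $2h$. The *trial* of $z$ sets $G_0=G_1=1$ and takes samples until some color has been shown $h$ times. This needs at most $2h-1$ samples. When the color $\gamma$ is shown for the $j$th time, $G_\gamma$ is set to $0$ unless $J$ is the $j$th position of color $\gamma$ in $z$. The trial *succeeds* if $G_\gamma=1$ at the end, where $\gamma$ is the color that was shown $h$ times.

Success implies that the $h$ positions of color $\gamma$ in $z$ have that color in $t$, and hence that $z=t$. Conversely, if $z=t$, the conditional probability of success given all the colors shown is exactly $h^{-h}=p$.

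*Sweeps.* A *sweep* consists of one trial for each balanced $z$. Given the colors shown, different sweeps succeed independently, each with probability $p$. Choose $N$ with

$$u=(1-p)^N\le1/4,$$

and perform $N$ sweeps. After each trial, update the registers as follows. If the trial of $z$ has succeeded, set $V=z_i$, and set $K_1=1$ in the first sweep or $K_2=1$ in a later sweep. If it has failed, change nothing.

At the end there are three hidden cases. Their probabilities, given the trace, do not depend on $s$ or on the trace.

| Case | Condition | Probability | Content of $V$ |
|---|---|---|---|
| I | $K_1=1$ | $p$ | $s_i$ |
| II | $K_1=0,\ K_2=1$ | $a=1-p-u\ge1/2$ | $s_i$ |
| III | $K_1=K_2=0$ | $u$ | $0$ |

*An event of probability $u$.* Since $0<u<a$, there is a dyadic rational $\alpha\in[0,1)$ with $0\le u-\alpha a<p$. Put $\beta=(u-\alpha a)/p\in[0,1)$. This number is also dyadic, because $u$ and $a$ are dyadic and $p$ is a power of $1/2$.

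We make $E=1$ with probability $\beta$ in Case I, $\alpha$ in Case II, and $0$ in Case III. To do so, write these three numbers with the same number of binary digits. Start with $E=0$ and process the digits from the least significant to the most significant. For each digit, randomize $R$. Replace $E$ by $E\vee R$ if the digit for the current case is $1$, and by $E\wedge R$ if it is $0$. A digit $\delta$ changes the conditional probability $\eta$ of $E=1$ to $(\delta+\eta)/2$, so the final probabilities are as required. Consequently, given the trace,

$$\mathbb P(E=1)=\beta p+\alpha a=u .$$

*The last turn.* Apply $\tau_i$ in Case III. Flip the outlet if $E=1$ and $V=0$. Turn the first card of the outlet, and then undo these two conditional permutations.

The card shows $s_i$ in Case III, shows $\bar V=1-s_i$ if $E=1$, and shows $0$ otherwise. Given the earlier trace, it therefore shows $1$ with probability

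$$u\,s_i+u\,(1-s_i)=u,$$

which does not depend on $s$.

In Case III, set $V$ to the color just shown. Now $V=s_i$ in all three cases. Erase the other registers. The block is unchanged, the outlet is free, and the law of the whole trace does not depend on $s$. ∎

## Appendix E: Proof of Theorem 2

For the first part, reserve two pairs, one for the output and one for a running conjunction. For each balanced $z$ with $F(z)=1$, set the conjunction to $1$ and go through the positions $i$ of the block. At each position, obtain $[s_i]$ by Lemma 6, multiply the conjunction by the indicator of $s_i=z_i$ using Lemma 4, and erase $[s_i]$. Then add the conjunction to the output modulo two, and erase it. At the end, the output register holds $F(s)$ and all the other pairs are free.

For the second part, call two balanced words adjacent if one is obtained from the other by exchanging two cards of different colors. This graph is connected, so the transpositions of adjacent words generate all permutations of the balanced words. It suffices to transpose $z$ and $z'=(i\,j)z$. By the first part, compute the indicator of $s\in\{z,z'\}$ into a register. Then consume that register with $(i\,j)$. ∎

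## Appendix F: Proof of Lemma 8

Let $t=\log\log n\ge128$. Since $\lambda(m)<\log m+16$, we have

$$m_2<4(2^t+16)\le2^{t+3},\qquad m_1<4(t+19)\le8t,\qquad 2^{q_0}<2^{16}m_1\le2^{19}t .$$

It follows that

$$2^{k+3}=2^5\,(2^{q_0})^4<2^{81}t^4\le2^{t-1}.$$

The last inequality holds at $t=128$, and $t^42^{-t}$ decreases from there on. The right-hand side of Assumption 1 is therefore at most $2^{2^{t-1}}=\sqrt n$. Each of $k,m_1,m_2$ is at most $2^{t+3}=8\log n$. So the left-hand side is at least $n-24\log n>\sqrt n$. ∎

## Appendix G: Proof of Theorem 3

We show that the protocol is secure, and that every node reached at the end of one of Steps 1–6 is faithful.

*Step 1.* The permutation $\sigma$ is a product of involutions on disjoint sets of positions, so it is an involution. After the cut, the possible words for the input $x$ are $[x]$ and $\sigma[x]$. If two distinct inputs $x,x'$ have a possible word in common, then $[x']=\sigma[x]$. By Lemma 7, $x$ is flat and $x'=x^{cd}$. By Lemma 9, $f(x)=f(x')$. The node is therefore faithful.

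*Step 2.* Before the second cut, positions $1$–$4$ hold two commitments. The cut does not move cards $1$ and $4$, and these two cards determine both commitments. Hence the word after the cut determines the word before it, and faithfulness is preserved.

For the four equally likely outcomes of the two cuts, card $2$ is $\bar x_c$, $x_d$, $\bar x_d$ or $x_c$. Its color is thus uniform for every $x$, and Lemma 1 applies.

*Step 3.* Card $2$ has color $\gamma$, and $y$ is a register. So $A$ contains exactly two cards of color $\gamma$. Positions $1$–$4$ contain two cards of each color, so $A'$ contains exactly one card of color $\gamma$. After $z$ is consumed, the number of cards of color $\gamma$ in $A$ is two if $z=0$ and one if $z=1$. Hence $z$, and with it the previous word, can be recovered. The step is oblivious with an injective effect, and it leaves one free pair.

*Step 4.* The other registers of $U$ have not been moved. The free pair from Step 3 allows Lemma 5 to be applied to each of the $q_0$ groups. The effect is injective, and there are now $q_0+1$ free pairs.

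*Steps 5 and 6.* Let $j\in\{1,2\}$. The $8q_j$ positions of $B_j$ have been affected only by Step 1. They hold $[y]$ or $\pi_j[y]$ for some $y\in\{0,1\}^{m_j}$. They therefore form a balanced block with at most $2^{4q_j+1}$ possible words.

The number of balanced words of length $8q_j$ that end in $q_j$ copies of $[0]$ is

$$\binom{6q_j}{3q_j}\ge\frac{2^{6q_j}}{6q_j+1}\ge2^{4q_j+1},$$

where we used $q_j\ge3$. Hence some permutation $\theta_j$ of the balanced words sends every possible word to a word of this form.

Applying $\theta_j$ by Theorem 2 requires $\lambda(m_j)=q_{j-1}$ free pairs outside the block. These are supplied by Step 4 when $j=1$, and by Step 5 when $j=2$. Both steps are oblivious with injective effects. By Lemma 1, the protocol is secure and faithful up to this point.

*Step 7.* The whole deck is balanced. So the cards outside the $q_2$ free pairs of Step 6 form a balanced block of fewer than $2n$ cards. By faithfulness, at each node there is a Boolean function $F$ of this block that equals $f(x)$ on every word possible for the input $x$. Since $q_2=\lambda(n)$, Theorem 2 produces $[f(x)]$ obliviously.

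Every step is a finite tree of actions on the $2n$ input cards. This proves the first claim, and the second follows from Lemma 8. ∎

## Appendix H: Proof of Proposition 1

Before the first turn, the cards have been moved by a random permutation whose law does not depend on $x$. Let $\omega_{i,0}$ and $\omega_{i,1}$ be the probabilities that the turned card is the first and the second card of $[x_i]$. The turn shows $1$ with probability

$$\sum_{i}\big(\omega_{i,0}\,x_i+\omega_{i,1}\,\bar x_i\big).$$

Security forces $\omega_{i,0}=\omega_{i,1}$ for every $i$. So for some $i$ there are permutations $\pi,\pi'$ of positive probability that bring the first and the second card of $[x_i]$, respectively, to the turned position.

Let $M$ be the perfect matching of positions formed by the $n$ input commitments. The union of the perfect matchings $\pi(M)$ and $\pi'(M)$ consists of shared edges and even cycles. It therefore has a proper two-coloring $s$. This means that $s=\pi[x]=\pi'[x']$ for some inputs $x,x'$. The color at the turned position is both $x_i$ and $\bar x'_i$, so $x\ne x'$.

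Starting from the common word $s$, both inputs reach some leaf with the same final word, each with positive probability. A protocol that turns a card therefore cannot compute an injective map. A protocol that turns no card only permutes the input cards. For any one permutation in its support, each output card is a fixed $x_i$ or $\bar x_i$, and none of these is $x_1\oplus x_2$. ∎

## References

[1] B. den Boer, "More efficient match-making and satisfiability: The five card trick," in *EUROCRYPT '89*, pp. 208–217.

[2] T. Mizuki and H. Shizuya, "A formalization of card-based cryptographic protocols via abstract machine," *Int. J. Inf. Secur.*, vol. 13, no. 1, pp. 15–23, 2014.

[3] T. Mizuki and H. Sone, "Six-card secure AND and four-card secure XOR," in *FAW 2009*, pp. 358–369.

[4] T. Mizuki, M. Kumamoto, and H. Sone, "The five-card trick can be done with four cards," in *ASIACRYPT 2012*, pp. 598–606.

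[5] T. Mizuki, "Card-based protocols for securely computing the conjunction of multiple variables," *Theor. Comput. Sci.*, vol. 622, pp. 34–44, 2016.

[6] S. Ruangwises and T. Itoh, "Securely computing the $n$-variable equality function with $2n$ cards," *Theor. Comput. Sci.*, vol. 887, 2021.

[7] K. Toyoda, D. Miyahara, and T. Mizuki, "Another use of the five-card trick: Card-minimal secure three-input majority function evaluation," in *INDOCRYPT 2021*, pp. 536–555.

[8] H. Shikata, K. Toyoda, D. Miyahara, and T. Mizuki, "Card-minimal protocols for symmetric Boolean functions of more than seven inputs," in *ICTAC 2022*, pp. 388–406.

[9] S. Ruangwises, "The landscape of computing symmetric $n$-variable functions with $2n$ cards," arXiv:2306.13551, 2023.

[10] T. Nishida, Y. Hayashi, T. Mizuki, and H. Sone, "Card-based protocols for any Boolean function," in *TAMC 2015*, pp. 110–121.

[11] A. Koch, S. Walzer, and K. Härtel, "Card-based cryptographic protocols using a minimal number of cards," in *ASIACRYPT 2015*, pp. 783–807.

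[12] J. Kastner, A. Koch, S. Walzer, D. Miyahara, Y. Hayashi, T. Mizuki, and H. Sone, "The minimum number of cards in practical card-based protocols," in *ASIACRYPT 2017*; Cryptology ePrint Archive, 2017/863.

[13] K. Nuida, "Card-based protocol counting connected components of graphs," *New Generation Computing*, vol. 43, art. 18, 2025.

[14] V. V. Shende, A. K. Prasad, I. L. Markov, and J. P. Hayes, "Synthesis of reversible logic circuits," *IEEE Trans. Computer-Aided Design*, vol. 22, no. 6, pp. 710–722, 2003.

[15] P. Dvořák and M. Koucký, "Barrington plays cards: The complexity of card-based protocols," in *STACS 2021*; arXiv:2010.08445.
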